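\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}
\title[The Dirichlet Problem for the First Painlev\'e Equation]
{A Short Proof of the Joshi--Kitaev Theorem on the Dirichlet Problem
for the First Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Joshi and Kitaev proved that the Dirichlet problem for $y''=6y^2-x$ on a
segment $[x_1,x_0]$, $x_0\leq0$, has no, one, or two real solutions
according as $x_1$ is less than, equal to, or greater than a certain
threshold. We give a short, self-contained proof of this theorem. It uses
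one family of solutions, one rescaling, and two differential identities,
and it covers finite and infinite boundary values at the same time.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
The first Painlev\'e equation,
\begin{equation}
 \label{p1}
 y''=6y^2-x,
\end{equation}
has been studied in the complex domain since the works of Painlev\'e
\cite{P} and Boutroux \cite{Bo}. Their theory describes the poles of the
solutions and the behaviour at infinity. It does not tell how many real
integral curves join two given points of the plane, that is, how many real
solutions of Equation~(\ref{p1}) satisfy
\begin{equation}
 \label{bc}
 y(x_1)=y^0,\qquad y(x_0)=y_0,\qquad x_1<x_0\leq0.
\end{equation}
The maximum principle does not settle this question either, because the
right-hand side of (\ref{p1}) decreases in $y$ where $y<0$.

\subsection{}
Real solutions on the non-positive semi-axis were first considered, to our
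knowledge, by Bartashevich \cite{Ba}. The question above was answered by
Joshi and Kitaev \cite[Theorem~7.2]{JK}: there is a finite number
$Z=Z(x_0,y_0,y^0)<x_0$ such that the problem has no solution for $x_1<Z$,
one solution for $x_1=Z$, and two solutions for $Z<x_1<x_0$. They obtained
the same alternative for solutions with poles at both ends
\cite[Theorem~7.1]{JK}.

Their proof, the only one we know, is the outcome of a detailed qualitative
theory. Solutions are reparametrized by their minimum values, and the
monotonicity and smoothness of a series of auxiliary transcendental
functions are established. Intersections of integral curves are then
analysed case by case, with the help of a lemma of Moore and Nehari
\cite{MN}, its extension to poles, and analytic continuation in the
parameters. The purpose of this paper is to prove both theorems directly.
No result of \cite{JK} or \cite{MN} is assumed. Nothing is needed beyond
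calculus and the standard theorems on the Cauchy problem; in particular, we
do not use the Painlev\'e property.

\subsection{}
A {\bf solution} is always real and is considered on its maximal
{\bf interval of existence}. A finite end of this interval is a {\bf pole}.
The {\bf boundary values} $y_0$ and $y^0$ belong to
$\R^*=(-\infty,+\infty]$, which carries the order topology. A solution of
the {\bf Dirichlet problem} (\ref{p1}), (\ref{bc}) must exist on
$(x_1,x_0)$ and tend to the prescribed values at the ends. If the value at
an end is finite, then $y''$ is bounded near it and the solution is regular
there. The value $+\infty$ prescribes a pole.

\subsection{}
The central observation is Lemma~\ref{Lem:sign}. If $w$ is the difference
of two solutions and $u$ is their mean, then $u''>6u^2$, $w''=12uw$, and
$$
 (u'w'-6u^2w)'=(u''-6u^2)\,w'.
$$
This identity shows that solutions of the same Dirichlet problem cannot
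cross, and a Wronskian then shows that there are at most two of them
(\S~\ref{sect:geometry}). The rest is shooting from $x_0$. The shots depend
continuously on a parameter $s$ (\S~\ref{sect:bounds}), and a rescaling
shows that they blow up close to $x_0$ when $|s|$ is large
(\S~\ref{sect:family}). The exact count follows from the intermediate value
theorem. The threshold $Z$ is the inverse function of the lower envelope of
the shots, whose monotonicity comes from the same identity
(\S~\ref{sect:boundary}).

Laurent expansions enter only when a boundary value is infinite. A reader
interested in finite values may omit Lemma~\ref{Lem:laurent} and its proof
in Appendix~\ref{App}.

\subsection{}
Several ingredients are old. The alternative ``none, one, or two'' is
familiar for convex nonlinearities from the works of Laetsch \cite{L} and
Ambrosetti and Prodi \cite{AP}. Excluding interior zeros of a solution of
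the linearized problem is a standard step towards exact multiplicity
results; see Korman \cite{Ko}. Lemma~\ref{Lem:KO} is the one-dimensional
Keller--Osserman estimate \cite{Ke,O}, and the rescaling to the equation of
the Weierstrass function goes back to Painlev\'e \cite{P}. The comparison of
three ordered solutions in Theorem~\ref{Thm:two} is the case of the
Moore--Nehari lemma that we need. The idea of using it here is due to
\cite{JK}, as are Proposition~\ref{Prop:finite} and the statement of
Theorem~\ref{Thm:two}. Lemma~\ref{Lem:sign} descends from the energy
comparisons in \cite[Lemmas~3.1 and 4.1--4.3]{JK}, all of which it replaces.

The paper \cite{JK} also contains asymptotic estimates and smoothness
results for the thresholds. These are not needed to count the solutions,
and we do not reprove them.

\section{Bounds on Intervals of Existence}
 \label{sect:bounds}

To allow for rescaling, we consider in this section the equation
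\begin{equation}
 \label{gen}
 y''=6y^2-\alpha-\beta x,\qquad \alpha\leq0\leq\beta,\quad x\leq0,
\end{equation}
which includes (\ref{p1}). Its solutions satisfy $y''\geq6y^2$ and so are
convex. Denote by $a$ the left end of the interval of existence. If $a$ is
finite, then by convexity $y$ has a limit in $\R^*$ at $a$. This limit is
$+\infty$, since otherwise $y$ could be continued. In this case {\it we put
$y(x)=+\infty$ for all $x\leq a$}.

\begin{lemma}
 \label{Lem:KO}
If a solution of Equation~{\rm(\ref{gen})} has $y(z)>0$ and $y'(z)<0$, then
$$
 z-a\leq\frac K{\sqrt{y(z)}},\qquad
 K=\int_1^{+\infty}\frac{dv}{\sqrt{4v^3-4}}.
$$
\end{lemma}
\begin{proof}
On $(a,z)$ we have $y'<0$, so $(y'^2-4y^3)'=2y'(y''-6y^2)\leq0$. Hence
$-y'\geq\sqrt{4y^3-4y(z)^3}$ there. Separate the variables and put
$y=y(z)v$.
\end{proof}

\begin{proposition}
 \label{Prop:finite}
For Equation~{\rm(\ref{p1})} the number $a$ is always finite.
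\end{proposition}
\begin{proof}
Otherwise $y''\geq-x$ would give $y'\to-\infty$ and $y\to+\infty$ as
$x\to-\infty$, contrary to Lemma~\ref{Lem:KO}.
\end{proof}

\begin{lemma}
 \label{Lem:cont}
Let $y_n$ and $y$ solve equations of the form {\rm(\ref{gen})}. Suppose
that the coefficients $\alpha,\beta$ and the Cauchy data of $y_n$ at a
point $\xi\leq0$ converge to those of $y$, and that $a$ is finite. Then the
left ends $a_n$ converge to $a$, and $y_n(\hat x_n)\to y(\hat x)$ in $\R^*$
whenever $\hat x_n\leq\xi$ and $\hat x_n\to\hat x$.
\end{lemma}
\begin{proof}
By continuous dependence, $y_n\to y$ in $C^1$ on compact subsets of
$(a,\xi]$. This settles the case $\hat x>a$. Given $L>0$, choose
$z\in(a,\xi)$ with $y(z)>L$ and $y'(z)<0$. For large $n$ the same
inequalities hold for $y_n$. Then $y_n>L$ on $(-\infty,z]$, and by
Lemma~\ref{Lem:KO} both $a_n$ and $a$ lie in $[z-K/\sqrt L,z)$. Since $L$
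is arbitrary, the remaining assertions follow.
\end{proof}

The next lemma is classical. An elementary proof is given in
Appendix~\ref{App}.

\begin{lemma}
 \label{Lem:laurent}
{\rm(1)} For any $\alpha,\beta,c\in\R$ the equation
$Y''=6Y^2-\alpha-\beta t$ has a unique formal Laurent solution of the form
\begin{equation}
 \label{laurent}
 Y(t;\alpha,\beta,c)=\frac1{t^2}+\frac\alpha{10}\,t^2+\frac\beta6\,t^3
 +c\,t^4+\ldots
\end{equation}
For $|\alpha|<M^4$, $|\beta|<M^5$, $|c|<M^6$, and $|t|<1/M$, where $M>0$ is
arbitrary, the series $t^2Y$ converges to an analytic function of all four
variables.

{\rm(2)} A solution of Equation~{\rm(\ref{p1})} that tends to $+\infty$ at
a pole $p$ coincides near $p$ with $Y(x-p;p,1,c)$ for exactly one $c\in\R$.
\end{lemma}

\section{The Functions $y(x;s)$ and $a(s)$}
 \label{sect:family}

\begin{definition}
Fix $x_0\leq0$ and $y_0\in\R^*$. For $s\in\R$ let $y(x;s)$, $x\leq x_0$, be
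the solution of Equation~(\ref{p1}) determined by
\begin{align*}
 &y(x_0;s)=y_0,\quad y'(x_0;s)=s,&&\text{if }y_0<+\infty,\\
 &y(x;s)=Y(x-x_0;x_0,1,-s)\quad\text{near }x_0,&&\text{if }y_0=+\infty.
\end{align*}
Denote by $a(s)<x_0$ its left pole, and put
$\mu(s)=\inf_{x<x_0}y(x;s)$.
\end{definition}

Every solution with the boundary value $y_0$ at $x_0$ occurs in this family
exactly once. By Proposition~\ref{Prop:finite} and Lemma~\ref{Lem:cont},
$a(s)$ is finite and continuous, and $y(x;s)$ is a continuous mapping of
$(-\infty,x_0]\times\R$ into $\R^*$. It is smooth in $(x,s)$ for
$a(s)<x<x_0$. (If $y_0=+\infty$, take Cauchy data at a point $\xi$ slightly
to the left of $x_0$, and use the series on $[\xi,x_0]$.)

\begin{proposition}
 \label{Prop:scaling}
As $s\to\pm\infty$, $a(s)\to x_0$. As $s\to+\infty$, $\mu(s)\to-\infty$.
If $y_0=+\infty$, then also $\mu(s)\to+\infty$ as $s\to-\infty$.
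\end{proposition}
\begin{proof}
Put $\varepsilon=|s|^{-1/3}$ if $y_0$ is finite and
$\varepsilon=|s|^{-1/6}$ otherwise. The function
$U_s(t)=\varepsilon^2y(x_0+\varepsilon t;s)$ solves
$$
 U_s''=6U_s^2-\varepsilon^4x_0-\varepsilon^5t,\qquad t\leq0,
$$
which is of the form (\ref{gen}). Let $s\to\pm\infty$. If $y_0$ is finite,
the Cauchy data of $U_s$ at $t=0$ are $(\varepsilon^2y_0,\pm1)$ and tend to
$(0,\pm1)$. If $y_0=+\infty$, then
$U_s(t)=Y(t;\varepsilon^4x_0,\varepsilon^5,\mp1)$, and the Cauchy data at
$t=-1/2$ tend to those of $Y(t;0,0,\mp1)=t^{-2}\mp t^4+\ldots$\,. In both
cases the limiting data define a solution $U$ of $U''=6U^2$. It satisfies
$$
 U'^2=4U^3+g,
$$
where $g=1$ in the first case and $g=\pm28$ in the second. The cubic
$4v^3+g$ has one real root, $e=-(g/4)^{1/3}$, and this root is simple. Thus
$\int_e^{+\infty}(4v^3+g)^{-1/2}dv<\infty$, so $U$ descends from $+\infty$
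to $e$ and returns to $+\infty$ on a finite interval. By
Lemma~\ref{Lem:cont}, $(a(s)-x_0)/\varepsilon$ has a finite limit, whence
$a(s)\to x_0$.

If $s\to+\infty$, or if $y_0=+\infty$, then $U$ increases just to the left
of $t=0$, so it attains its minimum $e$ at a negative $t$. The convex
functions $U_s$ converge to $U$ near that point. Hence
$\varepsilon^2\mu(s)\to e$, and the sign of $e$ is opposite to that of $g$.
\end{proof}

\begin{corollary}
 \label{Cor:A}
The function $a(s)$ attains a minimum, $A<x_0$. For each $\hat x<x_0$, if
$|s|$ is large enough, then $y(x;s)=+\infty$ for all $x\leq\hat x$.
\end{corollary}
\begin{proof}
The function $a(s)$ is continuous, is less than $x_0$, and tends to $x_0$
as $s\to\pm\infty$.
\end{proof}

\section{Geometry of Integral Curves}
 \label{sect:geometry}

\begin{lemma}
 \label{Lem:sign}
On an open interval, let $u$ be a $C^2$ function with $u''>6u^2$, and let
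$w\not\equiv0$ solve $w''=12uw$. If $w(z)=0$ and $w'(\zeta)=0$, then
$u'(z)$ is nonzero and has the sign of $z-\zeta$.
\end{lemma}
\begin{proof}
Since $w\not\equiv0$, we may normalize $w'(z)=1$. Replace $\zeta$ by the
zero of $w'$ nearest to $z$ on the same side, so that $w'>0$ between
$\zeta$ and $z$. Integrating the identity
$$
 (u'w'-6u^2w)'=(u''-6u^2)\,w'
$$
and using $-w(\zeta)=\int_\zeta^zw'\,dx$, we get
$$
 u'(z)=\int_\zeta^z\bigl(u''-6u^2+6u(\zeta)^2\bigr)\,w'\,dx.
$$
The integrand is positive.
\end{proof}

\begin{theorem}
 \label{Thm:two}
For any $y_0,y^0\in\R^*$ the Dirichlet problem {\rm(\ref{p1}), (\ref{bc})}
has at most two solutions.
\end{theorem}
\begin{proof}
Let $y_1$ and $y_2$ be different solutions, and put $w=y_1-y_2$,
$u=(y_1+y_2)/2$. On $(x_1,x_0)$,
$$
 w''=12uw,\qquad u''=6u^2+\tfrac32w^2-x>6u^2.
$$
At both ends $w\to0$ and $w'$ stays bounded; at a pole this follows from
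Lemma~\ref{Lem:laurent}. Suppose that $w(z)=0$ for some $z\in(x_1,x_0)$. By
Rolle's theorem $w'$ vanishes on both sides of $z$, and by
Lemma~\ref{Lem:sign} $u'(z)$ is both positive and negative. Thus the graphs
of different solutions do not meet over $(x_1,x_0)$.

Three solutions could therefore be numbered so that $y_1>y_2>y_3$ on
$(x_1,x_0)$. For $w=y_1-y_2$ and $v=y_2-y_3$ we would have
$$
 (w'v-wv')'=6(y_1-y_3)\,wv>0,
$$
although $w'v-wv'$ tends to zero at both ends.
\end{proof}

\begin{proposition}
 \label{Prop:slope}
If $a(s)<z<x_0$ and $\partial_sy(z;s)=0$, then $y'(z;s)<0$.
\end{proposition}
\begin{proof}
On $(a(s),x_0)$ the functions $u=y(\cdot\,;s)$ and
$w=\partial_sy(\cdot\,;s)$ satisfy $u''>6u^2$ and $w''=12uw$. As
$x\to x_0$, we have $w\sim x-x_0$ if $y_0$ is finite and $w\sim-(x-x_0)^4$
otherwise. So $w\not\equiv0$, and by Rolle's theorem $w'$ vanishes in
$(z,x_0)$. Apply Lemma~\ref{Lem:sign}.
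\end{proof}

\section{Boundary Value Problems}
 \label{sect:boundary}

\begin{lemma}
 \label{Lem:count}
Let $T\in\R^*$, and let $F:\R\to(-\infty,T]$ be continuous, with
$F\not\equiv T$ and $F(s)\to T$ as $s\to\pm\infty$. Suppose that $F$ takes
each value less than $T$ at most twice. Then it takes its minimum value
$F_{min}$ exactly once, and each value in $(F_{min},T)$ exactly twice.
\end{lemma}
\begin{proof}
The minimum is attained, and each value in $(F_{min},T)$ is taken on both
sides of a minimum point. Suppose there are two minimum points $s_1<s_2$.
As $F$ is not constant between them, a value slightly above $F_{min}$ is
taken in each of $(-\infty,s_1)$, $(s_1,s_2)$, and $(s_2,+\infty)$. This is
a contradiction.
\end{proof}

\begin{definition}
For $A\leq x<x_0$ define the {\it lower envelope}
$$
 m(x)=\min_{s\in\R}y(x;s).
$$
\end{definition}

\begin{proposition}
 \label{Prop:envelope}
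The function $m$ is a strictly decreasing bijection of $(A,x_0)$ onto $\R$.
\end{proposition}
\begin{proof}
By Corollary~\ref{Cor:A}, for $x\in[A,\hat x]$ with $\hat x<x_0$ the
minimum may be taken over a fixed compact set of $s$. Hence it is attained,
and $m:[A,x_0)\to\R^*$ is continuous. By the definition of $A$,
$m(A)=+\infty$ and $m$ is finite on $(A,x_0)$. It is unbounded below,
because $\mu(s)\to-\infty$ as $s\to+\infty$. Thus $m$ maps $(A,x_0)$ onto
$\R$.

Let $z\in(A,x_0)$ and $m(z)=y(z;s)$. Then $\partial_sy(z;s)=0$, so
$y'(z;s)<0$ by Proposition~\ref{Prop:slope}. For small $\delta>0$ this
gives
$$
 m(z+\delta)\leq y(z+\delta;s)<m(z).
$$
Consequently, on any segment in $(A,x_0)$ the continuous function $m$
attains its minimum only at the right end. So $m$ is strictly decreasing.
\end{proof}

\begin{definition}
For $x_0\leq0$ and $y_0,y^0\in\R^*$, let $Z(x_0,y_0,y^0)$ be the infimum of
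those $x_1<x_0$ for which the problem (\ref{p1}), (\ref{bc}) has a
solution.
\end{definition}

\begin{theorem}
 \label{Thm:main}
Let $x_0\leq0$ and $y_0,y^0\in(-\infty,+\infty]$. Then $Z=Z(x_0,y_0,y^0)$
is finite and less than $x_0$, and the Dirichlet problem
{\rm(\ref{p1}), (\ref{bc})} has

$1$. no solution if $x_1<Z$;

$2$. exactly one solution if $x_1=Z$;

$3$. exactly two solutions if $Z<x_1<x_0$.
\end{theorem}
\begin{proof}
Let $y^0$ be finite. Solutions of the problem correspond bijectively to the
roots $s$ of $y(x_1;s)=y^0$. For $x_1\leq A$ there are none. For
$A<x_1<x_0$, Corollary~\ref{Cor:A} and Theorem~\ref{Thm:two} allow us to
apply Lemma~\ref{Lem:count} to $F(s)=y(x_1;s)$ with $T=+\infty$. The number
of roots is $0$, $1$, or $2$ according as $m(x_1)$ is greater than, equal
to, or less than $y^0$. By Proposition~\ref{Prop:envelope} this is the
assertion, with $Z=m^{-1}(y^0)$.

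Let $y^0=+\infty$. Solutions now correspond bijectively to the roots of
$a(s)=x_1$. Proposition~\ref{Prop:scaling} and Theorem~\ref{Thm:two} allow
us to apply Lemma~\ref{Lem:count} to $F(s)=a(s)$ with $T=x_0$. This gives
the assertion with $Z=A$.
\end{proof}

\begin{remark}
For finite $y_0$ and $y^0$, Theorem~\ref{Thm:main} is Theorem~7.2 of
\cite{JK}, and its proof is now complete. For $y_0=y^0=+\infty$ it is
Theorem~7.1 of \cite{JK}, except that the threshold is defined there in
another way: it is the infimum $X(x_0)$ of the left poles of all solutions
regular at $x_0$. The following proposition identifies the two numbers. In
particular, it recovers the uniform boundedness of the intervals of
existence proved in \cite{JK}.
\end{remark}

\begin{proposition}
For $x_0\leq0$ we have $X(x_0)=Z(x_0,+\infty,+\infty)$.
\end{proposition}
\begin{proof}
Take $y_0=+\infty$, so that the right-hand side equals $A$. Suppose that a
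solution $\tilde y$ is regular on $[A,x_0]$. The function
$$
 d(s)=\min_{A\leq x\leq x_0}\bigl(y(x;s)-\tilde y(x)\bigr)
$$
is continuous, and $d(s)\to\mp\infty$ as $s\to\pm\infty$ by
Proposition~\ref{Prop:scaling}. So $d(s)=0$ for some $s$. Then the graphs
of $y(\cdot\,;s)$ and $\tilde y$ are tangent at a point of $(a(s),x_0)$,
and the two solutions coincide. This is impossible, as only one of them has
a pole at $x_0$. Hence $X(x_0)\geq A$.

Conversely, let $a(s)=A$. For $p$ slightly greater than $x_0$, the solution
$Y(x-p;p,1,-s)$ is regular at $x_0$. As $p\to x_0$, its Cauchy data at a
fixed point slightly to the left of $x_0$ tend to those of $y(x;s)$. By
Lemma~\ref{Lem:cont} its left pole tends to $A$. Hence $X(x_0)\leq A$.
\end{proof}

\appendix
\section{Solutions near a Pole}
 \label{App}

\begin{proof}[Proof of Lemma~\ref{Lem:laurent}]
(1) Write $Y=\sum_{n\geq0}k_nt^{n-2}$, with $k_0,\ldots,k_6$ as in
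(\ref{laurent}). The equation is then equivalent to
$$
 (n+1)(n-6)\,k_n=6\sum_{j=4}^{n-4}k_jk_{n-j},\qquad n\geq7.
$$
So the $k_n$ are polynomials in $\alpha,\beta,c$. The sum has $n-7$ terms,
and $6(n-7)\leq(n+1)(n-6)$. By induction, $|k_n|\leq M^n$ for all complex
$\alpha,\beta,c$ obeying the stated bounds. This gives convergence and
analyticity.

(2) Use $\tau=|x-p|\to0$ as the independent variable, and put
$Y_c=Y(x-p;p,1,c)$. Near $p$ the solution is convex and $y'\neq0$. By
l'H\^opital's rule, $\lim y'^2/(4y^3)=\lim y''/(6y^2)=1$. Hence
$(y^{-1/2})'\to1$ and $y\sim\tau^{-2}$. Thus $w=y-Y_0$ satisfies
$$
 w=o(\tau^{-2}),\qquad w''=qw,\qquad q=6(y+Y_0)\sim12\tau^{-2}.
$$
Choose $\delta$ so that $q>6\tau^{-2}$ on $(0,\delta]$. For $\sigma>0$ put
$\phi=|w(\delta)|(\tau/\delta)^3+\sigma\tau^{-2}$; then
$\phi''=6\tau^{-2}\phi<q\phi$. The functions $\pm w-\phi$ are negative near
$0$ and at $\delta$, and are convex wherever they are positive. So
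$|w|\leq\phi$, and letting $\sigma\to0$ we get $w=\mathcal O(\tau^3)$.

It follows that $q=12\tau^{-2}+\mathcal O(\tau^2)$ and
$w''-12\tau^{-2}w=\mathcal O(\tau^5)$. The homogeneous equation has the
solutions $\tau^4$ and $\tau^{-3}$, so variation of constants gives
$w=c\tau^4+\mathcal O(\tau^7)$ for some $c$. Therefore
$v=y-Y_c=\mathcal O(\tau^5)$. Decrease $\delta$ so that
$|v''|=6|y+Y_c||v|\leq13\tau^{-2}|v|$ on $(0,\delta]$, and let
$N=\sup_{(0,\delta]}|v|/\tau^5$. Then $|v''|\leq13N\tau^3$, and $v$ and
$v'$ tend to zero with $\tau$. Two integrations give
$N\leq\frac{13}{20}N$. Hence $N=0$ and $y=Y_c$. The uniqueness of $c$ is
clear from (\ref{laurent}).
\end{proof}

\begin{thebibliography}{10}

\bibitem{AP}
A.~Ambrosetti and G.~Prodi, {\it On the inversion of some differentiable
mappings with singularities between Banach spaces}, Ann. Mat. Pura Appl.
(4) {\bf 93} (1972), 231--246.

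\bibitem{Ba}
D.~A.~Bartashevich, {\it The qualitative behavior of the real solutions of
the first Painlev\'e equation}, Differ. Uravn. {\bf 9} (1973), no.~5,
942--944.

\bibitem{Bo}
P.~Boutroux, {\it Recherches sur les transcendantes de M.~Painlev\'e et
l'\'etude asymptotique des \'equations diff\'erentielles du second ordre},
Ann. Sci. \'Ecole Norm. Sup. (3) {\bf 30} (1913), 255--375.

\bibitem{JK}
N.~Joshi and A.~V.~Kitaev, {\it The Dirichlet boundary value problem for
real solutions of the first Painlev\'e equation on segments in non-positive
semi-axis}, J. Reine Angew. Math. {\bf 583} (2005), 29--86. Statement
numbers refer to arXiv:math/0407432.

\bibitem{Ke}
J.~B.~Keller, {\it On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math.
{\bf 10} (1957), 503--510.

\bibitem{Ko}
P.~Korman, {\it Uniqueness and exact multiplicity of solutions for
non-autonomous Dirichlet problems}, Adv. Nonlinear Stud. {\bf 6} (2006),
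461--481.

\bibitem{L}
T.~Laetsch, {\it The number of solutions of a nonlinear two point boundary
value problem}, Indiana Univ. Math. J. {\bf 20} (1970), 1--13.

\bibitem{MN}
R.~A.~Moore and Z.~Nehari, {\it Nonoscillation theorems for a class of
nonlinear differential equations}, Trans. Amer. Math. Soc. {\bf 93} (1959),
30--52.

\bibitem{O}
R.~Osserman, {\it On the inequality $\Delta u\geq f(u)$}, Pacific J. Math.
{\bf 7} (1957), 1641--1647.

\bibitem{P}
P.~Painlev\'e, {\it M\'emoire sur les \'equations diff\'erentielles dont
l'int\'egrale g\'en\'erale est uniforme}, Bull. Soc. Math. France {\bf 28}
(1900), 201--261.

\end{thebibliography}
\end{document}
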